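\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\ed}{\;\text{---}\;}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Integral branching rules for cellular Hecke algebras}
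\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geck proved that the Hecke algebra of a finite Weyl group $W$ is cellular
once the bad primes are inverted. We determine when the cell modules can be
chosen so that parabolic induction and restriction preserve cell filtrations.
Over $\Z[v,v^{-1}]$, this is possible if and only if $W$ has no component of
type $D_n$ with $n\geq 9$. In particular, no prime has to be inverted in the
exceptional types. In the remaining case it is necessary and sufficient to
invert $2$.
\end{abstract}

\maketitle

\section{Introduction}

A cellular structure in the sense of Graham and Lehrer \cite{GL} provides an
algebra with a family of ``cell modules'', modelled on the Specht modules of
the symmetric groups. Geck \cite{Ge07} constructed such a structure on the
Hecke algebra of any finite Weyl group, over a ring in which the bad primes
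are invertible. He extended it to arbitrary parameters in \cite{Ge09}. For
type $D_n$ away from characteristic $2$, see also \cite{HMR}.

The classical Specht modules have two further properties. They are defined
over the integers, and they obey integral branching rules: inducing or
restricting one of them gives a module filtered by Specht modules. This is
known in types $A_n$ and $B_n$, where the proofs use tableaux; see \cite{Mu},
\cite{DJM}, \cite{Ma09}, \cite{Ma18}. We decide for which Weyl groups a theory
with both properties exists.

Let $(W,S)$ be a finite Weyl group and $\cO$ a subring of $\Q$. Let $\cH$ be
the Hecke algebra over $A=\cO[v,v^{-1}]$, with relations
$(T_s-v)(T_s+v^{-1})=0$, and let $\cH_I$ ($I\subseteq S$) be its parabolic
subalgebras. A \emph{cell filtration} is a filtration whose quotients are cell
modules. Adapting a term of Goodman and Graber \cite{GG}, we call a choice of
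cell data for all the $\cH_I$ \emph{coherent} if, for all $I\subseteq K$,
\begin{itemize}
\item the restriction to $\cH_I$ of each cell module of $\cH_K$ has a cell
filtration, and
\item the induction to $\cH_K$ of each cell module of $\cH_I$ has a cell
filtration.
\end{itemize}

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The algebras $\cH_I$ admit coherent cell data.
\item[(b)] Either $2$ is invertible in $\cO$, or $W$ has no component of type
$D_n$ with $n\geq 9$.
\end{itemize}
If they hold, the cell data can be chosen so that every cellular basis element
is an $\cO$-linear combination of Kazhdan--Lusztig basis elements $C_w$ with
constant value $\ba(w)$. Moreover, {\rm (b)} implies {\rm (a)} for the generic
algebra with independent parameters.
\end{theorem}

Coherent cell data survive every specialisation. So the theorem gives Specht
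modules with branching rules over every commutative ring, for all parameters
$v_s$ that are units, with the sole restriction on $D_n$ stated in (b).

When the bad primes are invertible, coherence follows easily from the known
behaviour of Kazhdan--Lusztig cells under induction and restriction. The
difficulty lies at the bad primes. There the characters in each of Lusztig's
families have to be ordered, and the orders for different families, primes and
parabolic subgroups have to fit together.

As in \cite{Ge07}, we obtain the cell data from the asymptotic ring $J$.
Section~2 collects the facts about $J$ and describes induction and restriction
in terms of it. Section~3 reduces the theorem to a choice of orders and settles
types $A_n$, $B_n$, $F_4$ and $G_2$. In Section~4 we treat the simply laced
types by an argument in the style of Harish-Chandra theory, carried out in a
stable category. One family in type $E_8$ needs separate treatment; it is the
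subject of Section~5. The obstruction in type $D_9$ is given in Section~6.

\section{The asymptotic ring and parabolic subgroups}

Our general references are \cite{GP} and \cite{Lu03}. Besides the equal
parameter case we use the \emph{asymptotic case}. Here $W$ has type $B_n$,
$F_4$ or $G_2$, the ring $A$ is a Laurent polynomial ring over $\cO$ in two
independent parameters, and monomials are ordered lexicographically. In both
cases Lusztig's properties P1--P15 hold for $W$ and its parabolic subgroups;
see \cite[Chap.~15]{Lu03}, and \cite[\S 5]{Ge11} with the references there.

\subsection{The ring $J$}
We write $C_w$ for the element $c_w^\dagger$ of \cite{Lu03}, and
$C_xC_y=\sum_z h_{x,y,z}C_z$. Let $J$ be the asymptotic ring with coefficients
in $\cO$. It has a basis $\{t_w\}$ with
$t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$. The anti-involutions
$T_w\mapsto T_{w^{-1}}$ and $t_w\mapsto t_{w^{-1}}$ are both denoted by $*$.

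The algebra $\Q\otimes J$ is split semisimple, and its irreducible characters
are indexed by $\Irr(W)$. The form $\sum_\chi \chi/f_\chi$ is a symmetrising
trace on $J$, with dual bases $\{t_w\}$ and $\{t_{w^{-1}}\}$. The ring $J$ is
the direct sum of ideals $J_\cF$, one for each family $\cF\subseteq\Irr(W)$.
Let $J_a$ be the ideal spanned by the $t_w$ with $\ba(w)=a$, and $1_a$ its
identity. If $d$ is the distinguished involution of a left cell, then $Jt_d$
is projective and affords the character of that cell.

Let $\phi\colon\cH\to A\otimes J$ be Lusztig's homomorphism, normalised as in
\cite[\S 2]{Ge11}. Define an $A$-linear bijection
$\theta\colon A\otimes J\to\cH$ by $\theta(t_w)=C_w$. By
\cite[18.10]{Lu03}, for $h\in\cH$ and $j\in J_a$ we have
\begin{equation}\label{theta}
h\,\theta(j)\equiv\theta(\phi(h)j)\quad\text{modulo the $C_z$ with }\ba(z)>a.
\end{equation}
For a $J$-module $M$, let $M_v$ be $A\otimes M$ with $\cH$ acting through
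$\phi$. A \emph{lattice} is a module that is free of finite rank over the
ground ring.

\subsection{Localisation}
Let $p$ be a prime which is not invertible in $\cO$. Let $R$ be the completion
of the discrete valuation ring $A_{pA}$. The matrix of $\phi$ is block
triangular with respect to $\ba$, and its determinant has lowest coefficient
$\pm1$; see \cite[18.12]{Lu03}. Hence $\phi$ induces an isomorphism
$\cH_R\cong R\otimes J$.

A \emph{vertex} is a conjugacy class of primitive idempotents. Its character
is that of the corresponding projective lattice. If $\sum d_\chi\chi$ is the
character of a projective lattice, then $\sum d_\chi/f_\chi$ is $p$-integral.
A character with $p\nmid f_\chi$ forms a \emph{simple block}, that is, a matrix
ring. The next observation goes back to \cite{GR}.

\begin{lemma}\label{unique}
Two vertices of $\cH_R$ coincide if they have the same character and this
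character has a constituent of multiplicity one.
\end{lemma}

\begin{proof}
Let $e,e'$ represent them. The module $\cH_R/[\cH_R,\cH_R]$ is free
\cite[\S 8.2]{GP}, so $e-e'$ is a sum of commutators. The head of $\cH_Re$ is
absolutely simple, so $e$ has trace $1$ on it. Thus $e'$ does not annihilate
it.
\end{proof}

\subsection{Induction and restriction}
Let $I\subseteq S$, and let $J_I$ and $\phi_I$ refer to $W_I$. We write the
elements of $W$ as $ux$, with $u\in W_I$ and $x$ minimal in $W_Ix$.

\begin{proposition}\label{psi}
There is a ring homomorphism $\psi\colon J_I\to J$ such that
\begin{equation}\label{psidef}
\psi(t_y)\,t_{ux}=\sum_{u'\in W_I}\gamma_{y,u,u'^{-1}}\,t_{u'x}.
\end{equation}
It commutes with $*$ and makes $J$ a free $J_I$-module on either side.
\begin{itemize}
\item[(a)] If $M$ is a $J$-lattice, then $\Res M_v$ has a filtration with
quotients $(\psi(1_b)M)_v$.
\item[(b)] If $M$ is a $J_I$-lattice belonging to one family, then $\Ind M_v$
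has a filtration with quotients $(J_a\otimes_{J_I}M)_v$.
\end{itemize}
In both filtrations the larger $\ba$-values occur in the submodules.
\end{proposition}

\begin{proof}
We use three known facts. By \cite[4.4, 4.7, 4.8]{Ge06}, for $y\in W_I$,
\begin{equation}\label{rel}
C_yC_{ux}\equiv\sum_{u'}h_{y,u,u'}C_{u'x}\quad
\text{modulo the $C_{u'x'}$ with }\ba(u')>\ba(u).
\end{equation}
By \cite{Ge03}, the right cell of $ux$ determines that of $u$, and the $C_{ux}$
with $\ba(u)\geq b$ span the right ideal generated by the $C_u$ with
$\ba(u)\geq b$. By \cite[9.11]{Lu03}, if $u,u'$ lie in the same left cell then
so do $ux,u'x$.

The right hand side of \eqref{psidef} makes $J$ a free left $J_I$-module. Let
$J_{a,b}$ be spanned by the $t_{ux}$ with $\ba(ux)=a$ and $\ba(u)=b$. It is a
$J_I$-submodule and a right ideal. The map $\theta$ identifies
$A\otimes J_{a,b}$ with a subquotient of the $(\cH_I,\cH)$-bimodule $\cH$. By
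\eqref{theta} and \eqref{rel}, the two actions are given by $\phi_I(h)$ and
$\phi(h^*)^*$. Over the field of fractions, $\phi_I$ and $\phi$ are
isomorphisms. So the action of $J_I$ commutes with right multiplication by $J$,
and is therefore left multiplication through a homomorphism $\psi$. Taking
adjoints with respect to the orthonormal basis $\{t_w\}$ shows that $\psi$
commutes with $*$.

Let $h\in\cH_I$. By \eqref{theta} and \eqref{rel}, left multiplication by
$\phi(h)$ preserves each $\sum_{b'\geq b}\psi(1_{b'})(A\otimes J)$, and acts on
the successive quotients as $\psi\phi_I(h)$. This gives (a).

For (b), let $b$ be the $\ba$-value of the family, and let $E$ be induced from
$((J_I)_b)_v$. Then $\Ind M_v=E\otimes_{J_I}M$. Applying $*$ to the facts above,
we see that $E$ has a basis $\{C_{x^{-1}u}\mid\ba(u)=b\}$, on which $J_I$ acts
from the right through $\psi$. Filter $E$ by the value of $\ba(x^{-1}u)$. The
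quotients are the bimodules $A\otimes J_a\psi(1_b)$. They are projective over
$J_I$, so the filtration survives tensoring with $M$.
\end{proof}

Over $R$ these filtrations split, since their quotients lie in different
blocks. Thus parabolic induction and restriction for $\cH_R$ agree with
induction and restriction along $\psi$. We denote both pairs of functors by
$\Ind$ and $\Res$.

\subsection{The structure of $J_\cF$}\label{KG}
Let $W$ be irreducible and the parameters equal. There are three
\emph{exceptional} families, one in type $E_7$ and two in type $E_8$. Each has
two characters, with $f_\chi=2$, and each of its left cells affords their sum.

To every other family, Lusztig \cite[\S 3]{Lu87} attached a finite group $G$
and a subgroup $H_\Gamma$ for each left cell $\Gamma$. His conjecture
\cite[3.15]{Lu87}, proved in \cite{BFO}, gives an isomorphism of based rings
\[J_\cF\cong K_G(\Sigma\times\Sigma),\qquad
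\Sigma=\textstyle\coprod_\Gamma G/H_\Gamma .\]
The right hand side is the convolution ring of equivariant vector bundles. In
types $D_n$ ($n\leq8$) and $E_n$, the non-trivial groups and their subgroups
$H_\Gamma$ are as follows:
\begin{align*}
G=S_2&:\quad 1,\ S_2;\qquad\qquad G=S_3:\quad 1,\ S_2,\ S_3;\\
G=S_5&:\quad S_2,\ S_2\times S_2,\ S_3,\ S_3\times S_2,\ S_4,\ S_5,\ \mathrm{Dih}_8 .
\end{align*}
All are Young subgroups except the Sylow subgroup $\mathrm{Dih}_8$. The group
$S_5$ occurs for a single family, in type $E_8$.

For $g\in G$, taking the trace of $g$ on the fibres defines a homomorphism
$\ch_g\colon J_\cF\to\End_{Z(g)}(\Q[\Sigma^g])$. The irreducible characters are
the pairs $(g,\sigma)$, where $\sigma\in\Irr Z(g)$ occurs in $\Q[\Sigma^g]$, and
$f_{(g,\sigma)}=|Z(g)|/\sigma(1)$.

The vertices at $p$ can be found as follows. In the cases listed, all
stabilisers of pairs of points have rational characters. The indicator
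functions of their $p$-sections are $\Z_p$-combinations of characters, and
$\chi(gu)\equiv\chi(g)\bmod p$ for a $p$-element $u\in Z(g)$. Hence
$\Z_p\otimes J_\cF$ is a product indexed by the $p$-regular classes $g$, and
$\ch_g$ maps the factor of $g$ onto $\End_{Z(g)}(\Z_p[\Sigma^g])$ with kernel in
the radical. So the vertices correspond to the indecomposable summands of these
permutation modules. Their characters are read off from the fixed point sets.

\section{Cell data from orders on $\Irr(W)$}

Let $\Lambda$ be one of the rings $J$, $\Z_p\otimes J$, $\cH_R$. Fix a total
order on its irreducible characters. For a lattice $M$, let $M^{\geq\chi}$ be
its intersection with the sum of the isotypic components of type $\geq\chi$. We
call $M^{\geq\chi}/M^{>\chi}$ the \emph{$\chi$-layer} of $M$. The $\chi$-layer
$N_\chi$ of $\Lambda$ itself is a lattice in $\End(V_\chi)=V_\chi\otimes V_\chi^*$.

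The order is \emph{admissible} if every $N_\chi$ is \emph{decomposable}, that
is, a tensor product $\Delta(\chi)\otimes L$ of two lattices. A lattice is then
\emph{filtered} if each $\chi$-layer is a direct sum of copies of
$\Delta(\chi)$. Projective lattices are filtered, and so are direct summands of
filtered lattices.

Decomposability means that the left order of $N_\chi$ is maximal. Being filtered
means that each layer is stable under that maximal order. So both conditions can
be checked at one prime at a time, over $\Z_p$ or over $R$. They depend only on
the order within each block. We call a system of admissible orders for the rings
$J_I$ \emph{coherent} if $\Ind$ and $\Res$ take every $\Delta(\chi)$ to a
filtered lattice.

\begin{proposition}\label{lift}
Suppose that we have a coherent system of orders, arranged by increasing
$\ba$-value. Then the $\cH_I$ have coherent cell data with cell modules
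$\Delta(\chi)_v$. Each basis element is an $\cO$-linear combination of $C_w$
with constant $\ba(w)$, and the cell filtrations respect the given orders.
\end{proposition}

\begin{proof}
There is a symmetric form on $V_\chi$ for which $*$ is the adjoint
\cite[Prop.~2.6]{Ge07}. It identifies $\End(V_\chi)$ with
$V_\chi\otimes V_\chi$, and $*$ with the flip. Since $N_\chi$ is decomposable
and stable under $*$, it has a basis $\{c\,u_i\otimes u_j\}$, where $\{u_i\}$ is
a basis of $\Delta(\chi)$ and $c\in\Q$.

Working downwards from the last character of a family $\cF$, we lift these
bases to elements $B^\chi_{ij}\in J_\cF$ with $(B^\chi_{ij})^*=B^\chi_{ji}$.
Only the case $i=j$ needs an argument. If $B$ is any lift, then $B^*-B$ is an
anti-invariant element of $J_\cF^{>\chi}$. This ideal has a basis permuted by
$*$, so $B^*-B=y^*-y$ for some $y\in J_\cF^{>\chi}$. We take $B-y$.

The $B^\chi_{ij}$ form a cellular basis of $J$. By \eqref{theta}, the
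$\theta(B^\chi_{ij})$ form a cellular basis of $\cH$ with cell modules
$\Delta(\chi)_v$; this step is the argument of \cite[Theorem~3.1]{Ge07}.
Coherence follows from Proposition~\ref{psi}.
\end{proof}

A block is a \emph{line} $\chi_1\ed\cdots\ed\chi_r$ of length $r\geq2$ if its
indecomposable projective lattices $P_1,\ldots,P_{r-1}$ have the characters
$\chi_i+\chi_{i+1}$, and $p$ divides each $f_{\chi_i}$ exactly once. We write
$\Omega$ for the syzygy operator, $M^*$ for the dual lattice, and $\sHom$ for
homomorphisms modulo those that factor through a projective lattice.

\begin{lemma}\label{line}
In a line, let $X_0$ be the lattice affording $\chi_1$, and put
$X_j=\Omega^jX_0$.
\begin{itemize}
\item[(a)] The non-projective indecomposable lattices are the $X_j$, with
$j\in\Z/(2r-2)$. For $0\leq j<r$, both $X_j$ and $X_j^*\cong X_{-j}$ afford
$\chi_{j+1}$.
\item[(b)] $\sHom(X_i,X_j)\neq0$ if and only if $i=j$.
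\item[(c)] The order $\chi_1<\cdots<\chi_r$ is admissible, with
$\Delta(\chi_{j+1})=X_j$. A lattice is filtered if and only if it has no summand
$X_{-j}$ with $0<j<r-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By self-duality, $\End(P_i)$ consists of the pairs of scalars that are
congruent modulo $p$, and the maps between $P_i$ and $P_{i+1}$ compose to $p$ on
$\chi_{i+1}$. So the block is a Brauer tree order, and (a) is Green's walk around
the tree \cite{Gr}, \cite{Ro}. The direct sum of the projections of the block is
a hereditary order with the same radical, and the radical of $P_k$ is its
largest sublattice stable under that order. Hence a map $X_i\to X_j$ factors
through the projective cover of $X_j$ exactly when it is not surjective. This
proves (b). The layers of $P_i$ are $X_{i-1}$ and $X_i$, which proves (c).
\end{proof}

We call $X_0$ and $X_{r-1}$ the \emph{ends} of the line. They are the only
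self-dual $X_j$. An \emph{orientation} is a choice of the end $X_0$.

\begin{corollary}\label{easy}
The assertions of Theorem~\ref{main} under hypothesis {\rm (b)} hold in types
$A_n$, $B_n$, $F_4$, $G_2$, and in type $D_n$ if $2\in\cO^\times$.
\end{corollary}

\begin{proof}
Suppose that all $f_\chi$ for proper parabolic subgroups are units. Then every
lattice over such a $J_I$ is projective, so any admissible order for $W$ is
coherent. This applies to type $A_n$, to type $D_n$ when $2\in\cO^\times$, and to
the asymptotic case. Here the $f_\chi$ for $W$ itself are units too, with two
exceptions \cite{Ge04}, \cite[\S 5]{Ge11}.

In type $G_2$, the two characters of degree $2$ have $f_\chi=2$ and their sum is
the character of each cell in their family. They form a line. In type $F_4$
there is one family with cell characters
\[6_1+12_1+16_1,\qquad 6_2+12_1+16_1,\qquad 4_1+16_1,\]
where $f_\chi=2,3,3,6,2$ for $\chi=4_1,6_1,6_2,12_1,16_1$. By
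Lemma~\ref{unique}, the non-simple blocks are the lines $4_1\ed16_1\ed12_1$ at
$p=2$ and $6_1\ed12_1\ed6_2$ at $p=3$. So the order
$6_1<4_1<16_1<12_1<6_2$ is admissible.

Proposition~\ref{lift} now gives coherent cell data for the generic algebras of
types $B_n$, $F_4$, $G_2$. Specialise both parameters to $v$ and extend scalars
to $R$. The cell ideals and cell filtrations become the filtrations by layers.
So the same orders are coherent for the equal parameter algebras $\cH_{I,R}$, at
every $p$. Restrict these orders to the families of the equal parameter case and
apply Proposition~\ref{lift} again.
\end{proof}

Tensor products of coherent cell data are coherent. Coherent cell data for $W$
include such data for its parabolic subgroups. So, for the implication
(b)$\Rightarrow$(a), it remains to treat types $D_8$ and $E_8$ with $\cO=\Z$.

\section{The simply laced types}

Let $W$ be of type $D_8$ or $E_8$. Every $W_K$ has at most one component which
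is not of type $A$. So its rings $J_\cF$ are matrix rings over those of
\S\ref{KG}. Let $\cF_5$ denote the family with $G=S_5$. Outside $\cF_5$, the
non-simple blocks are the following lines:
\begin{align*}
p=2,\ G=S_2\text{ or }S_3&:\quad (g_2,1)\ed(1,1)\ed(1,\varepsilon);\\
p=3,\ G=S_3&:\quad (g_3,1)\ed(1,1)\ed(1,r)\ed(1,\varepsilon);
\end{align*}
and one line of length $2$, at $p=2$, in each exceptional family. Here $g_i$ has
order $i$, and $r,\varepsilon$ are the reflection and sign characters. We shall
see that the lines in $\cF_5$ have length $3$ at $p=2$, and length $3$ or $4$ at
$p=3$.

Let $I_2$ be the unique subset of $S$ of type $D_4$ and, in type $E_8$, let $I_3$
be the unique subset of type $E_6$. For $p=2,3$, the algebra $\cH_{I_p,R}$ has
exactly one line. Choose an orientation of it, and let $X_j$ denote its
lattices. The period of $\Omega$ is $4$ for $p=2$ and $6$ for $p=3$. We say that
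a line $b$ of $\cH_{K,R}$ is \emph{in the series} if $K\supseteq I_p$ and
$\Ind X_0$ has a non-projective summand in $b$.

\begin{lemma}\label{mackey}
Let $K\supseteq I_p$.
\begin{itemize}
\item[(a)] Every non-projective indecomposable summand of
$\Res_{I_p}\Ind^K X_j$ is isomorphic to $X_j$.
\item[(b)] If $b$ is in the series, then it has the same length as the line of
$I_p$. There is only one non-projective indecomposable summand of $\Ind X_0$ in
$b$, up to isomorphism, and it is an end $X_0(b)$.
\item[(c)] Orient the lines in the series in this way. Let $b$ be such a line for
$I\subseteq K$, and let $b'$ be any line for $K$. If $X_k(b')$ is a summand of
$\Ind X_j(b)$, or $X_j(b)$ is a summand of $\Res X_k(b')$, then $b'$ is in the
series and $k=j$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the Mackey formula \cite[9.1.8]{GP}. The prime $p$ is good for all proper
parabolic subgroups of $W_{I_p}$, so the terms induced from them are projective.
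The other terms are twists of $X_j$ by diagram automorphisms. These fix the
characters of the line, whose degrees are distinct. So they fix $X_0$, and hence
$X_j$. This proves (a).

Put $M=\Ind X_0$. The functors $\Ind$ and $\Res$ are exact and adjoint on both
sides. So (a) and Lemma~\ref{line}(b) give $\sHom(M,\Omega^jM)=0$ unless $j$ is
a multiple of the period of $X_0$. If $b$ is in the series, its period is
therefore a multiple of that of $X_0$. The possible lengths force equality. It
follows that $M$ has only one type of non-projective summand in $b$. Since $M$ is
self-dual, this summand is an end.

In (c), the two hypotheses are equivalent by adjunction. As $X_j(b)$ is a summand
of $\Ind^IX_j$, the claim follows from (b) and transitivity of induction.
\end{proof}

\begin{lemma}\label{series}
Outside $\cF_5$, every line of length at least $3$ is in the series. Given the
orientation for $I_2$, we can choose the one for $I_3$ so that each family other
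than $\cF_5$ has a total order inducing the orientations of its lines.
\end{lemma}

\begin{proof}
We use the classification of cuspidal families \cite[8.1]{Lu84}. Let $\cF$ be a
non-cuspidal family of an irreducible $W_K$. Then there are a family $\cF'$ of a
proper parabolic subgroup and a bijection $\cF'\to\cF$, such that the
$\cF$-component of $\Ind\chi'$ is the character corresponding to $\chi'$. For
reducible $W_K$ the same holds up to positive multiples. At each prime, such a
bijection matches projective characters, hence lines and their ends. By
Lemma~\ref{mackey}, it preserves membership of the series and orientations.

So we need only consider the cuspidal families of types $D_4$ and $E_6$. In type
$E_6$, the character $(g_2,1)$ is obtained by truncated induction from an end of
a line in type $D_5$ \cite[4.11]{Lu84}. Thus the line at $p=2$ is in the series.
The two lines of $E_6$ have $(1,1)$ and the end $(1,\varepsilon)$ in common.
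Orient the line at $p=3$ so that $(1,\varepsilon)$ is first in both or last in
both. Then a suitable total order exists.
\end{proof}

\begin{lemma}\label{exc}
Let $M$ be a lattice in the exceptional line of type $E_7$. The component of
$\Ind M$ in any non-exceptional family of type $E_8$ is projective.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a left cell with distinguished involution $d$. In an exceptional
family, $\Gamma\cap\Gamma^{-1}=\{d,w\}$ with $t_w^2=t_d$ and $l(w)\not\equiv l(d)
\bmod 2$. In any other family, all elements of $\Gamma\cap\Gamma^{-1}$ have the
same length modulo $2$; see \cite[\S 3]{Lu87}.

Take $d,w$ in the exceptional cell of $E_7$. We may assume that
$M=J_I(t_d\pm t_w)$, so that $\Ind M=J\psi(t_d\pm t_w)$. By \eqref{psidef},
$\psi(t_w)$ permutes the basis of $\psi(t_d)J$, and therefore its right cells. It
changes the parity of the length, because $\gamma_{x,y,z}\neq0$ implies
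$l(x)+l(y)+l(z)\equiv\ba(z)\equiv l(d)\bmod 2$. So it fixes no right cell in a
non-exceptional family $\cF$. The $\cF$-component of $\psi(t_d)$ is thus a sum of
two orthogonal idempotents $e,e'$ interchanged by $\psi(t_w)$, and
$J_\cF\,\psi(t_d\pm t_w)\cong J_\cF e$.
\end{proof}

In a simple block, or in a line of length $2$, every lattice is filtered. So the
three lemmas give coherent orders in type $D_8$. In type $E_8$, it remains to
find an admissible order on $\cF_5$ such that:
\begin{itemize}
\item[(I)] it induces the orientation of Lemma~\ref{mackey} on the lines in the
series;
\item[(II)] in every non-simple block $B$ which is not a line, the components of
$\Ind X_0$, $\Ind X_1$, $\Ind X_2$ are filtered, and no $\Res_{I_2}\Delta(\chi)$
with $\chi\in B$ has a summand $X_3$.
\end{itemize}
There is just one such block $B$, and it occurs at $p=2$. It is enough to consider
$I_2$ in (II). Indeed, for any line $b$ in the series, $X_j(b)$ is a summand of
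$\Ind X_j$, and $X_3$ is a summand of $\Res X_3(b)$.

\section{The largest family in type $E_8$}

Let $G=S_5$ and $\Lambda=K_G(\Sigma\times\Sigma)$. We name the $17$ characters
$(g,\sigma)$ as follows.
\begin{itemize}
\item For $g=1$, we use partitions $[5],[41],\ldots,[2111]$.
\item For $g=(12)$, we write $\alpha_1,\alpha_2,\alpha_3$ for the trivial,
reflection and sign characters of $Z(g)/\langle g\rangle\cong S_3$.
\item For $g=(12)(34)$, the group $Z(g)$ has three kinds of orbits on $\Sigma^g$:
fixed points $o$, orbits $U$ of size $2$ coming from Young subgroups, and orbits
$U'$ of size $2$ coming from $\mathrm{Dih}_8$. Let $\beta$ be the trivial
character, and $\beta',\beta''$ the non-trivial ones on $U,U'$.
\item For $g$ of order $i\geq3$, we write $\omega_i$ for the trivial character.
There is one more character $\omega_3'$.
\end{itemize}
We shall use the order
\begin{multline}\label{order}
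\omega_5<\omega_4<\omega_6<\omega_3<\omega_3'<\beta''<\beta<\beta'<\alpha_1<\alpha_2\\
<[5]<[41]<[32]<[221]<[311]<\alpha_3<[2111].
\end{multline}
The recipe of \S\ref{KG}, applied to the permutation modules of $S_5$, gives
the following lines. Each is monotone for \eqref{order}.
\begin{align*}
p=5&:\quad \omega_5\ed[5]\ed[41]\ed[311]\ed[2111];\\
p=3&:\quad \omega_3\ed[5]\ed[221]\ed[2111],\quad
\omega_6\ed\alpha_1\ed\alpha_2\ed\alpha_3,\\
&\phantom{:}\quad\ \ \omega_3'\ed[41]\ed[32];\\
p=2&:\quad \alpha_2\ed[41]\ed[2111],\quad \omega_6\ed\omega_3\ed\omega_3'.
\end{align*}
The only other non-simple block is a block $B$ at $p=2$, with five vertices:
\[\begin{array}{c|l|l}
&\text{character}&\text{occurs in $G/H$ for $H=$}\\ \hline
e_1&\omega_4+\beta+\alpha_1+[5]&S_5,\ S_4,\ \mathrm{Dih}_8\\
e_2&\beta+\beta'+2\alpha_1+[5]+[32]&S_3\times S_2,\ S_2\times S_2\\
e_3&\alpha_1+[5]+[32]+[311]+\alpha_3&S_3,\ S_2\\
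e_4&[32]+[221]+[311]&S_2\times S_2,\ S_2\\
e_5&\beta''+\beta+[32]+[221]&\mathrm{Dih}_8
\end{array}\]
The first four correspond to the Young modules of shapes $5$, $32$, $311$, $221$;
the last of these is a projective $\Z_2G$-module. The fifth corresponds to the
module induced from the $2$-dimensional summand of $\Z_2[S_4/\mathrm{Dih}_8]$. It
is a vertex because no proper subsum of its character has $\sum1/f_\chi$
integral. The $2$-adic valuation $w_\chi$ of $f_\chi$ is $2$ for
$\omega_4,\alpha_1,\alpha_3,[311]$, and $3$ for the other characters of $B$.

\begin{proposition}\label{adm}
The order \eqref{order} is admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{line}, we need only consider $B$. Each of
$\omega_4,\beta',\beta'',\alpha_3$ occurs at a single vertex, with multiplicity
one, so $N_\chi$ is decomposable for them.

\medskip
\emph{Step 1. Exponents.} We use the method of exponent matrices \cite{Pl}. Let
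$\chi\neq\alpha_1$ occur at $e_i$ and $e_j$. Define $n_i(\chi)$ and
$m_{ij}(\chi)$ by
\[e_iN_\chi e_i=2^{n_i}\Z_2,\qquad
e_iN_\chi e_j\cdot e_jN_\chi e_i=2^{m_{ij}}\Z_2 .\]
Note that $e_iN_\chi e_j$ depends only on which of the characters common to $e_i$
and $e_j$ precede $\chi$.

The five vertices have distinct characters. So $*$, composed with an inner
automorphism, fixes each $e_i$. If $\nu_{ij}$ is the exponent of $e_iN_\chi e_j$
in some system of matrix units, it follows that $\nu_{ij}-\nu_{ji}$ has the form
$u_i-u_j$. Hence $N_\chi$ is decomposable if and only if $m_{ij}=n_i+n_j$ for
all $i,j$. We have three rules.
\begin{itemize}
\item[(i)] Reversing the order replaces $n_i$ by $w_\chi-n_i$ and $m_{ij}$ by
$2w_\chi-m_{ij}$.
\item[(ii)] We have $n_i=0$ if and only if $\chi$ is first at $e_i$, and
$n_i=w_\chi$ if and only if it is last. For $i\neq j$, we have $m_{ij}\geq1$.
\item[(iii)] If the characters common to $e_i$ and $e_j$ have multiplicity one
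at both, then $\sum m_{ij}(\chi)=\sum w_\chi$, summed over these characters. Here
$m_{ii}=2n_i$.
\end{itemize}
Rule (i) holds because $\Lambda$ is self-dual, so that reversal replaces $N_\chi$
by its dual. Rule (ii) holds by (i), because the $e_i\Lambda e_i$ are local and
the $e_i$ are not conjugate. For (iii), compute the determinant of the perfect
pairing between $e_i\Lambda e_j$ and $e_j\Lambda e_i$ in bases adapted to the
layers.

\medskip
\emph{Step 2. The characters $\alpha_1$, $[5]$ and $\beta$.} Let $g$ be $1$,
$(12)$ or $(12)(34)$. Call a class \emph{small} if it is that of $g$ or of an
earlier element of this list. Let $M_g$ be the image under $\ch_g$ of the
elements of $\Lambda$ supported on small classes. We compute $M_g$ one $G$-orbit
of pairs at a time. The stabiliser $H$ of a pair is a Young subgroup or is
conjugate to $\mathrm{Dih}_8$, to its centre, or to the normal four-group of
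$S_4$.

If $H$ is a Young subgroup, the permutation characters on its Young subgroups
form a basis of its character ring, triangular with respect to cycle type. So on
each $H$-class of elements conjugate to $g$, a virtual character supported on
small classes can take, independently, exactly the multiples of
$|N_H(S_g):S_g|$. Here $S_g$ is the Young subgroup given by the orbits of $g$.
The same holds for $g=1$ and any $H$, and for $g=(12)$ and $H=\mathrm{Dih}_8$.

Thus, for $g=1$ or $(12)$, the lattice $M_g$ is spanned by the sums
$\sum_z(zx,zx')$, with $z\in Z(g)/\langle g\rangle$ and $x,x'\in\Sigma^g$. Its
projection to the trivial character of $Z(g)$ is a multiple of $L\otimes L$, where
\begin{equation}\label{aver}
L\text{ is spanned by the averages of the $Z(g)$-orbits on }\Sigma^g.
\end{equation}
For $g=(12)$, this projection is $N_{\alpha_1}$. For $g=1$, it is contained in
$N_{[5]}$. Since $\alpha_3$ occurs only at $e_3$, the two can differ in $B$ only
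in the corner $(3,3)$. There the projection has the exponent of $|S_3|=6$, which
is $1$, while $n_3([5])\geq1$ by (ii). So they agree, and $n_3([5])=1$.

Now let $g=(12)(34)$. The possible values at elements conjugate to $g$ are:
\begin{itemize}
\item all integers, if $H$ is $S_2\times S_2$, $S_3\times S_2$ or of order $2$;
\item all even integers, if $H$ is $S_4$, $S_5$ or $\mathrm{Dih}_8$
(independently on the two classes of $\mathrm{Dih}_8$);
\item all triples of equal parity, if $H$ is the normal four-group.
\end{itemize}
The first case occurs exactly for pairs with a point in some $U$. So $M_g$ is
spanned by the $Z(g)$-orbit sums of such pairs, by twice all other orbit sums,
and by one sum of three orbits for each $G$-orbit of the third kind. On the
$\beta''$-component of a given $U_1'\times U_2'$, the generators of the second
kind give even multiples of the one of the third kind. So an element with zero
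$\beta''$-component is spanned by generators of the first two kinds. Writing an
orbit for the sum of its points, we obtain
\begin{equation}\label{beta}
N_\beta=\tfrac12\,L\otimes L,\qquad L\text{ spanned by all }2o,\ 2U',\ U.
\end{equation}

\medskip
\emph{Step 3. The characters $[32]$, $[221]$ and $[311]$.} Rules (ii) and (iii)
at $e_1$ give $n_1(\beta)=1$. As $\beta$ is the only character common to $e_1$
and $e_5$, we have $m_{15}(\beta)=3$. Since $N_\beta$ is decomposable, it follows
that $n_5(\beta)=2$, and then $m_{25}(\beta)=2$. The same two rules now give
\[\begin{array}{c|cccc}
&n_2&n_3&n_4&n_5\\ \hline
{}[32]&3&2&0&1\\
{}[221]&&&2&3\\
{}[311]&&1&2&
\end{array}\]

Next we exhibit three composites $e_i\to e_j\to e_i$ that act as $2$ on a
character. For $[32]$ and $(i,j)=(2,3)$, use pull-back and push-forward along
$G/S_3\to G/(S_3\times S_2)$. For $[221]$ and $(5,4)$, do the same with
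$G/(S_2\times S_2)\to G/\mathrm{Dih}_8$. For $[311]$ and $(3,4)$, use the map from
$\Z[G/(S_2\times S_2)]$ to $\Z[G/S_3]$ which sends an ordered set partition
$(\{a,a'\},\{b,b'\},\{c\})$ to $(a,c)+(a',c)$. Composed with its transpose, it
sends $(a,c)$ to $3(a,c)+\sum_{a'\neq a,c}(a',c)$. On antisymmetric functions with
zero row sums, which afford $[311]$, this is multiplication by $2$.

In each of the three cases, the character is the last one common to $e_i$ and
$e_j$. So $m_{ij}=1$ for the reverse order, and (i) gives
\[m_{23}([32])=5,\qquad m_{45}([221])=5,\qquad m_{34}([311])=3.\]
Finally, (iii) gives, for $[32]$,
\[m_{24}=3,\quad m_{35}=3,\quad m_{25}=4,\quad m_{34}=2,\quad m_{45}=1.\]
In every case $m_{ij}=n_i+n_j$.
\end{proof}

\begin{proposition}\label{branch}
For one of the two orientations of the line of $I_2$, the order \eqref{order}
satisfies {\rm (I)} and {\rm (II)}.
\end{proposition}

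\begin{proof}
Let $J'$ be the ring of the family of $W_{I_2}$ with line
$\chi_1\ed\chi_2\ed\chi_3$. Choose idempotents $e,e'$, of the form $t_d$,
affording $\chi_1+\chi_2$ and $\chi_2+\chi_3$. There is a basis element
$\tau\in eJ'e'$ with $\tau\tau^*=e+\epsilon$ and $\tau^*\tau=e'+\epsilon'$, where
$\epsilon,\epsilon'$ are basis elements with squares $e,e'$. Right multiplication
by $\tau^*$ is a map $J'e'\to J'e$ with kernel $X_2$, image $X_1$ and cokernel
$X_0$.

\medskip
\emph{Step 1. The shape of $\psi(\tau)$.} Regard elements of $\Lambda$ as matrices
indexed by the $G$-orbits in $\Sigma$. A basis element in position $(G/H,G/H')$ is
a bundle, of rank $n$ say, with stabiliser $H\cap H'$. Assign to it the number
\[n\sqrt{|H:H\cap H'|\,|H':H\cap H'|}\geq1 .\]
This defines a $*$-homomorphism to real matrices, namely the representation $[5]$
in an orthonormal basis. The value $1$ occurs only for invertible basis elements.

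By \eqref{psidef}, $\psi$ has non-negative coefficients. So the matrix $D$ of
$\psi(\tau)$ has entries $0$ or $\geq1$, and both $DD^{\mathrm{tr}}$ and
$D^{\mathrm{tr}}D$ are the sum of an identity matrix and a permutation matrix.
Hence $D$ is a direct sum of pieces $(1\ 1)$, $(1\ 1)^{\mathrm{tr}}$ and
$(\sqrt2)$. The first two come from split surjections and split injections. A
piece $(\sqrt2)$ comes from an inclusion $H_0\subset H$ of index $2$. By the list
in \S\ref{KG}, this inclusion is one of
\[S_2\subset S_2\times S_2,\qquad S_3\subset S_3\times S_2,\qquad
S_2\times S_2\subset\mathrm{Dih}_8 .\]
(These pairs also occur in \cite{Lu19}.) Let $\tau_H$ be the push-forward along
$G/H_0\to G/H$. Up to an invertible factor, the piece is $\tau_H$ or $\tau_H^*$.
We call it \emph{direct} or \emph{opposite} accordingly.

\medskip
\emph{Step 2. We may assume that all pieces $(\sqrt2)$ are direct.} Let $Y_H$ be
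the cokernel of right multiplication by $\tau_H^*$, as a map between the
projective modules of $G/H_0$ and $G/H$. It is a summand of $\Ind X_0$ if the
piece is direct, and of $\Ind X_2$ if it is opposite. On $\Q[\Sigma^g]$, the
element $\tau_H$ is the push-forward of fixed points. So the characters of the
three $Y_H$ are, in the above order,
\begin{equation}\label{Y}
\alpha_1+\alpha_2+\beta+\beta',\qquad \alpha_1+\beta+\beta'+\omega_6,\qquad
\omega_4+\beta+\beta''.
\end{equation}
Reversing the orientation of $I_2$ interchanges direct and opposite. So it is
enough to show that a direct piece $H$ and an opposite piece $H'$ cannot both
occur. By symmetry, we may assume that $H\neq\mathrm{Dih}_8$ or that
$H=H'=\mathrm{Dih}_8$.

The piece $H$ defines a direct summand of the functor $\Res$. On a character
$\chi$, the multiplicity of $\chi_2$ in this summand is the rank of $\tau_H$, and
that of $\chi_1$ is the dimension of its cokernel. For $H\neq\mathrm{Dih}_8$, the
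multiplicities of $(\chi_1,\chi_2)$ are $(1,1)$ on $\alpha_1$, $(1,0)$ on $\beta$
and $\beta'$, and $(0,0)$ on $\omega_4$ and $\beta''$. For $H=\mathrm{Dih}_8$, they
are $(1,1)$ on $\beta$, and $(1,0)$ on $\omega_4$ and $\beta''$.

Apply this summand to the $B$-component of $Y_{H'}$. In the result, $\chi_1$ occurs
more often than $\chi_2$. So $X_0$ is a summand of $\Res Y_{H'}$, and hence of
$\Res\Ind X_2$. This contradicts Lemma~\ref{mackey}(a).

Now the non-projective summands of $\Ind X_0$ in $\cF_5$ all come from the $Y_H$.
By \eqref{Y}, those lying in lines afford $\alpha_2$ or $\omega_6$, which are first
ends. This proves (I) for $p=2$.

\medskip
\emph{Step 3. For $\chi\in B$, the image of $\tau_H$ on $\Delta(\chi)$ is pure.}
The map is zero for $\omega_4,\beta',\beta'',\alpha_3$. For $\alpha_1$ and $[5]$ we
use \eqref{aver}: push-forward takes averages of orbits to averages of orbits. For
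$\beta$ we use \eqref{beta}: the map is zero unless $H=\mathrm{Dih}_8$, and then it
takes $U$ to $2o$.

For the other three characters, the part of $\Delta(\chi)$ at $G/H$ is generated by
$e_4\Delta(\chi)$. Indeed, $[32]$ is first at $e_4$, and $[311]$ occurs in $G/H$
only at $e_4$. For $[221]$, we have $n_5=n_4+1$ and a composite $e_5\to e_4\to e_5$
equal to $2$, so $e_5\Lambda e_4$ maps $e_4\Delta(\chi)$ onto $e_5\Delta(\chi)$.

Only characters with $g=1$ occur at $e_4$. So morphisms from $e_4$ to $G/H$ are the
same as $G$-maps from a projective module to $\Z_2[G/H]$. They all lift along
$\tau_H$. Hence $\tau_H$ is surjective in these three cases.

\medskip
\emph{Step 4. Proof of {\rm (II)}.} By Steps 1 and 3, $\psi(\tau)$ has pure image
on each $\Delta(\chi)$ with $\chi\in B$. On $X_3$, the element $\tau$ maps $e'X_3$
onto $2eX_3$, which is not pure. So $X_3$ is not a summand of $\Res\Delta(\chi)$.

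The lattices $\Ind X_2$, $\Ind X_1$, $\Ind X_0$ are the kernel, image and cokernel
of a map $J\psi(e')\to J\psi(e)$. On the $\chi$-layers, this map is the identity of
$\Delta(\chi)$ tensored with a map that has pure image. Distinct layers have
distinct characters and the cokernels are torsion-free, so all connecting maps in
the snake lemma vanish. Thus the kernel, image and cokernel are filtered in $B$.

\medskip
\emph{Step 5. Proof of {\rm (I)} for $p=3$.} In the cuspidal family of $E_6$, take
$t_d$ belonging to the trivial subgroup of $S_3$. Then $t_dJ_{I_3}t_d=\Z[S_3]$, and
the signed sum $y$ of the group elements generates the lattice $Z$ affording
$(1,\varepsilon)$. We have $\Ind Z=J\psi(y)$. The group $S_3$ permutes the right
cells of $\psi(t_d)J$, and it acts freely on the basis. So the $\cF_5$-component of
$\Ind Z$ is a direct sum of lattices $\Lambda y_T$. Here $T\subseteq S_3$ is the
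stabiliser of a cell, embedded in the group of invertible basis elements at some
$G/H$, and $y_T$ is its signed sum.

If $3\nmid|T|$, then $\Lambda y_T$ is projective at $3$. If this holds for all $T$,
no line at $p=3$ in $\cF_5$ is in the series, and there is nothing to prove.
Suppose that $3$ divides $|T|$. The group of invertible basis elements at $G/H$ has
order $|H:[H,H]|\,|N_G(H):H|$, so $H=S_2$. This orbit does not involve $\omega_3$ or
$\omega_6$. Hence, by Lemma~\ref{mackey}(b), the non-projective summands of $\Ind Z$
at $p=3$ afford $[2111]$ or $\alpha_3$. These are last ends. It remains to show that
$(1,\varepsilon)$ is the last end of its line.

If $|T|=3$, the component of $\Lambda y_T$ in the line through $\alpha_1$ affords
$\alpha_1+\alpha_3$. It then has a non-projective summand affording $\alpha_1$, which
we have just excluded. So $T$ maps isomorphically to $N_G(H)/H\cong S_3$, and
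$\Lambda y_T$ affords $[311]+[2111]+\alpha_i$ with $i=1$ or $3$. At $p=2$, its
component in $\alpha_2\ed[41]\ed[2111]$ is the last end. By Lemma~\ref{mackey}(c) and
(I) for $p=2$, the character $(1,\varepsilon)$ is last at $p=2$. By the choice in
Lemma~\ref{series}, it is last at $p=3$ as well.
\end{proof}

At $p=5$, all blocks of proper parabolic subgroups are simple, so there is nothing
more to check. Together with Proposition~\ref{lift}, this proves that (b) implies (a)
in Theorem~\ref{main}, with bases of the stated form.

\section{The obstruction in type $D_9$}

A group of type $D_n$ with $n\geq9$ has a parabolic subgroup of type $D_9$. So the
following result completes the proof of Theorem~\ref{main}. It concerns arbitrary
cell data, with any anti-involution and any partial order.

\begin{proposition}\label{D9}
Assume that $2\notin\cO^\times$. There are no cell data in types $D_9$ and $D_8$ such
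that every cell module of type $D_9$ restricts to a module with a cell filtration.
\end{proposition}

\begin{proof}
Suppose that such cell data exist. Take $p=2$, extend scalars to $R$, and refine the
partial order in type $D_9$ to a total order. Write $\Delta(\chi)$ for the cell
modules. The cell ideals filter every projective lattice by cell modules, in that
order, with the first character on top.

Consider the family of type $D_9$ whose symbols have the entries $0,\ldots,5$. Its
ten characters are the unordered splittings of this set into two triples. Let
$x_0=\{0,2,4\}\,|\,\{1,3,5\}$. For $1\leq i\leq6$, let $x_i$ be obtained from $x_0$ by
exchanging $i-1$ and $i$, read modulo $6$. For $1\leq i\leq3$, let $y_i$ be obtained by
making both the exchanges $i$ and $i+3$. The left cells (see \cite{Lu86},
\cite[Chap.~22]{Lu03}) give projective lattices with the characters
\begin{gather*}
P_{\mathrm{odd}}:\ x_0+x_1+x_3+x_5,\qquad P_{\mathrm{even}}:\ x_0+x_2+x_4+x_6,\\
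P_i:\ x_0+x_i+x_{i+3}+y_i\quad(1\leq i\leq3).
\end{gather*}

For $1\leq i\leq5$, let $F_i$ be restriction to $D_8$, followed by projection to the
family whose symbols contain $i-1$ twice and omit $i$. This functor is exact and
preserves projective lattices. The target family is a line $\rho\ed\sigma\ed\rho'$,
where $\sigma$ is the alternating splitting of the four remaining entries. By the
ordinary branching rule, $F_i$ kills a splitting in which $i-1$ and $i$ lie together,
and otherwise deletes these two entries. Thus
\[x_0,\,x_i\mapsto\sigma,\qquad x_{i\pm2}\mapsto\rho,\qquad
x_{i+3},\,y_i\mapsto\rho',\]
and the other four characters are killed. Here the indices of $x_1,\ldots,x_6$ are read
modulo $6$, and those of the $y_i$ modulo $3$.

Let $Q,Q'$ be the indecomposable projective lattices affording $\sigma+\rho$ and
$\sigma+\rho'$. By Lemma~\ref{line}, the quotient of $Q$ affording $\sigma$ is
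isomorphic neither to the corresponding sublattice of $Q$, nor to the corresponding
quotient of $Q'$.

We have $F_2P_1\cong F_2P_3\cong Q$. The first isomorphism exhibits $F_2\Delta(x_0)$ as
a quotient of $Q$ if $x_0<x_4$, and as a pure sublattice otherwise. The second does the
same with $x_6$ in place of $x_4$. So $x_4$ and $x_6$ lie on the same side of $x_0$.
Using $F_4P_2\cong F_4P_3\cong Q$, we see that $x_2$ and $x_6$ also do. Hence $x_0$ is
first or last in $P_{\mathrm{even}}$. Passing to dual lattices reverses all the
filtrations, so we may assume that it is first.

Let $\chi$ be the first character in $P_{\mathrm{odd}}$. Choose $j\in\{1,3,5\}$ with
$\chi\in\{x_0,x_j\}$. Then
\[F_jP_{\mathrm{odd}}\cong Q\oplus Q,\qquad F_jP_{\mathrm{even}}\cong Q'.\]
So $F_j\Delta(\chi)$ and $F_j\Delta(x_0)$ both afford $\sigma$, but the first is a
quotient of $Q\oplus Q$ and the second is a quotient of $Q'$. They are not isomorphic.
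By our assumption, both are the cell module of $\sigma$, a contradiction.
\end{proof}

\begin{remark}
Proposition~\ref{D9} is an obstruction to the branching rule, not to the existence of a
cellular basis. It shows that a theory of Specht modules for $D_n$, $n\geq9$, with the
usual behaviour under restriction needs Geck's hypothesis on the prime $2$. By
Theorem~\ref{main}, no other irreducible Weyl group needs any such hypothesis. We have
not treated the non-crystallographic finite Coxeter groups.
\end{remark}

\end{document}
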